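\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Kernels below the Nemhauser--Trotter Bound\\ for the Vertex Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The persistency theorem of Nemhauser and Trotter shrinks every vertex cover instance with budget $k$ to at most $2k$ vertices.
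  The known improvements of this bound only concern lower-order terms.
  We show that the factor $2$ can be lowered on all sparse graphs: for every $d$ there is an $\eps>0$ such that $d$-degenerate graphs admit a randomized kernel with $(2-\eps)k$ vertices.
  In fact, sparse instances on which persistency is almost useless can be shrunk by any constant factor.
  For arbitrary graphs we obtain a randomized kernel with $2k-\Omega(\sqrt{k})$ vertices.
  Unless $\mathsf{P}=\mathsf{NP}$, no deterministic polynomial-time rule for fixing variables reaches either bound, even on graphs of maximum degree three.
\end{abstract}

\section{Introduction}

An instance of the vertex cover problem consists of a graph $G$ and an integer $k$, and asks whether some set of at most $k$ vertices meets all edges.
Equivalently, it asks for a stable set with at least $|V(G)|-k$ vertices.
The classical way of preprocessing such an instance is to maximize $\sum_v x_v$ over the \emph{edge relaxation}
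\[
  \bigl\{ x\in[0,1]^{V(G)} \mid x_u+x_v\le 1 \text{ for all } uv\in E(G) \bigr\}.
\]
Nemhauser and Trotter~\cite{NT} proved that this relaxation is \emph{persistent}: the integral coordinates of an optimal point can be completed to a maximum stable set.
Fixing these coordinates has the following consequence, observed by Chen, Kanj and Jia~\cite{CKJ}.
We call a graph \emph{reduced} if the all-$\frac12$ vector is optimal for the above linear program.

\begin{proposition}[\cite{NT,CKJ}]
  \label{prop_nt}
  Given $(G,k)$, one can in polynomial time either conclude that it is a no-instance, or find an equivalent instance $(G_0,k_0)$ in which $G_0$ is a reduced induced subgraph of $G$ and $|V(G_0)|\le 2k_0\le 2k$.
\end{proposition}

This \emph{kernel} with $2k$ vertices is a basic result of parameterized complexity; see~\cite{Survey} for its history.
The bound was lowered to $2k-1$ by Chleb\'ik and Chleb\'ikov\'a~\cite{CC}, to $2k-c$ by Soleimanfallah and Yeo~\cite{SY}, and to $2k-c\log k$ by Lampis~\cite{Lampis}, where $c$ is any constant.
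A further gain is implicit in the work of Kratsch and Wahlstr\"om~\cite{KW}.
They gave a randomized kernel whose size is polynomial in the gap $g$ between $k$ and the LP bound, and a kernel with $O(g^c)$ vertices yields one with $2k-\Omega(k^{1/c})$ vertices.
Their exponent is large, since the underlying kernel for Almost 2-SAT has $O(g^6)$ variables.
Koana and Kumabe~\cite{KK} recently derandomized this technique.
None of these results changes the factor $2$, and we know of no published kernel that does so even for graphs of bounded degree.

Two natural approaches are known to fail.
One could hope to fix more variables with the help of a stronger relaxation.
However, Rodr\'iguez-Heck, Stickler, Walter and Weltge~\cite{RSWW} showed that, under three natural conditions, the edge relaxation and the stable set polytope are the only persistent LP formulations.
One could also look for other reduction rules that preserve approximate solutions.
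If such rules left $(2-\eps)k$ vertices on all graphs, they would give an approximation ratio below $2$.
This is $\mathsf{NP}$-hard under the Unique Games Conjecture~\cite{KR}, and an unconditional proof has been announced~\cite{OpenAI}.
Neither obstacle applies to kernels in general, which leaves the following question.

\begin{center}
  \begin{minipage}{0.9\textwidth}
    \emph{Can polynomial-time preprocessing leave substantially fewer vertices than persistency does?}
  \end{minipage}
\end{center}

We show that it can.
On every class of graphs of bounded degeneracy, we lower the factor $2$ to a smaller constant.
No separators or other structural properties are needed, so the result includes expanders.
On arbitrary graphs we save $\Omega(\sqrt k)$ vertices; whether the factor $2$ can be lowered there remains open.
Both kernels are randomized with one-sided error.

The main kernel does not keep a part of the input graph.
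We describe a large stable set by a small number of bits and a sparse list of exceptions, and build a new graph that verifies this description.
Recently, Sheng and Xiao~\cite{SX} used hashing to record a sparse solution in a formula, and obtained a near-linear kernel for $d$-Hitting Set.
Our setting differs in two respects: the solution contains about half of all vertices, and we cannot afford a logarithmic overhead.

\paragraph{Outline.}
Section~\ref{sec_kernels} fixes the notion of a kernel and collects two observations on reduced graphs.
The results are stated in Section~\ref{sec_results}, and the main one is proved in Section~\ref{sec_proof}.
Section~\ref{sec_general} treats arbitrary graphs.
Section~\ref{sec_fixing} shows that it is necessary to go beyond fixing variables, and Section~\ref{sec_conclusion} lists open problems.

\section{Kernels for vertex cover}
\label{sec_kernels}

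Graphs are finite and simple.
We write $\alpha(G)$ for the stability number of $G$ and $\tau(G)=|V(G)|-\alpha(G)$ for its vertex cover number.

\begin{definition}[Kernel]
  A \emph{reduction with error probability $p$} is a randomized polynomial-time algorithm that maps instances $(G,k)$ to instances $(G',k')$ such that no-instances are always mapped to no-instances, and each yes-instance is mapped to a yes-instance with probability at least $1-p$.
  It is a \emph{kernel with $f(k)$ vertices} if always $|V(G')|\le f(k)$ and $k'\le k$.
\end{definition}

We assume $k\ge2$ throughout.
An algorithm that has determined the answer outputs a trivial instance with at most two vertices and $k'=0$.

\begin{definition}[Sparse instance]
  An instance $(G,k)$ is \emph{$d$-sparse} if every subgraph of $G$ with at most $2k$ vertices has at most $dk$ edges.
\end{definition}

When a kernel is restricted to sparse instances, its output is an arbitrary vertex cover instance.

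The instances on which Proposition~\ref{prop_nt} performs worst are reduced graphs with almost $2k$ vertices.
They have an almost perfect matching, and every solution meets almost all of its edges.
This is a form of the Lov\'asz--Plummer bound (see~\cite{GP}).

\begin{proposition}
  \label{prop_matching}
  Let $G$ be a reduced graph with $n$ vertices and let $g:=2k-n$.
  In polynomial time one can either conclude that $(G,k)$ is a no-instance, or find a matching $M$ such that
  \begin{enumerate}[label=(\roman*)]
    \item at most $g$ vertices are not covered by $M$, and
    \item every stable set $I$ with $|I|\ge n-k$ is disjoint from at most $g$ edges of $M$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $N(S)$ be the set of vertices with a neighbor in $S$.
  If $S$ is stable, then $|N(S)|\ge|S|$, since otherwise raising $S$ to $1$ and lowering $N(S)$ to $0$ would improve the all-$\frac12$ vector.
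  For arbitrary $S$, let $S_0$ be the set of isolated vertices of $G[S]$.
  Then $N(S)$ contains the disjoint sets $S\setminus S_0$ and $N(S_0)$, so again $|N(S)|\ge|S|$.
  By Hall's theorem we can compute a permutation of $V(G)$ that maps each vertex to a neighbor.
  It partitions $V(G)$ into edges and cycles of $G$.

  If $c$ of the cycles are odd, then $\tau(G)\ge(n+c)/2$, so we have a no-instance unless $c\le g$.
  The partition also yields a matching $M$ that leaves exactly $c$ vertices uncovered.
  If $I$ is disjoint from $\lambda$ edges of $M$, then $(n-g)/2\le|I|\le c+(n-c)/2-\lambda$, and thus $\lambda\le (c+g)/2\le g$.
\end{proof}

\section{Results}
\label{sec_results}

Our main result is the following.

\begin{theorem}
  \label{thm_main}
  For every $d$ there is an $\eps>0$ such that $d$-sparse instances admit a kernel with $(2-\eps)k$ vertices and error probability $O(1/k)$.
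\end{theorem}

A $d$-degenerate graph on at most $2k$ vertices has at most $2dk$ edges, which gives the next statement.

\begin{corollary}
  On every class of graphs of bounded degeneracy, the vertex cover problem has a kernel with $(2-\eps)k$ vertices and error probability $O(1/k)$, for some $\eps>0$.
  This includes graphs of bounded degree and graphs that exclude a fixed minor or topological minor.
\end{corollary}

Theorem~\ref{thm_main} follows from a stronger statement: near the LP bound, the number of vertices can be divided by any constant.
Here a small fraction of the vertices may have arbitrary degrees, so the graph may even have quadratically many edges.

\begin{theorem}
  \label{thm_compress}
  For every $\delta>0$ there is a $\gamma>0$ such that for every $\Delta$ there are $\eta>0$ and $n_0$ with the following property.
  Consider instances $(G,k)$ in which $G$ is reduced, has $n\ge n_0$ vertices, at most $\gamma n$ of which have degree larger than $\Delta$, and $k\le(\frac12+\eta)n$.
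  These instances admit a reduction with error probability $O(1/n)$ whose output satisfies $k'\le|V(G')|\le\delta n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  Take $\gamma$ for $\delta=\frac12$, take $\eta$ and $n_0$ for $\Delta=\lceil 2d/\gamma\rceil$, and let $\eps:=\min\{\eta,1\}$.
  Compute $(G_0,k_0)$ by Proposition~\ref{prop_nt} and let $n:=|V(G_0)|$.
  If $n\le(2-\eps)k$, we output $(G_0,k_0)$, and if $n<n_0$, we solve the instance by enumeration.
  Otherwise
  \[
    k_0\le k<\frac{n}{2-\eps}\le\frac{1+\eps}{2}\,n\le \min\bigl\{n,(\tfrac12+\eta)n\bigr\}.
  \]
  Hence $G_0$ has at most $dk\le dn$ edges, and at most $2dn/\Delta\le\gamma n$ vertices of degree larger than $\Delta$.
  Theorem~\ref{thm_compress} now yields an instance with at most $n/2\le k$ vertices.
\end{proof}

\paragraph{Arbitrary graphs.}
Without any assumption on the graph, a much simpler argument improves the second-order term.

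\begin{theorem}
  \label{thm_general}
  For every integer $s$ with $1\le s\le\sqrt k/3$, the vertex cover problem has a kernel with $2k-2s$ vertices and error probability at most $3s^2/k$.
  The running time is bounded by a polynomial that does not depend on $s$.
\end{theorem}

\paragraph{Fixing variables.}
A \emph{fixing rule} is a deterministic polynomial-time algorithm that, given $G$, returns disjoint sets $V_0,V_1\subseteq V(G)$ such that $V_1\subseteq S\subseteq V(G)\setminus V_0$ for some maximum stable set $S$.
Every persistent relaxation, linear or not, gives such a rule if the integral coordinates of an optimal point can be found in polynomial time.
We show in Section~\ref{sec_fixing} that, unless $\mathsf P=\mathsf{NP}$, no fixing rule improves the bound $2k$ by any positive power of $k$.

\section{Proof of the main result}
\label{sec_proof}

Let $(G,k)$ be as in Theorem~\ref{thm_compress}, and let $g$ and $M$ be as in Proposition~\ref{prop_matching}.
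We use an integer $t$ that depends only on $\delta$ and is chosen at the end, and we put
\[
  \gamma:=1/t \qquad\text{and}\qquad q:=\lceil n/t\rceil .
\]
Our goal is an instance with $O(q)$ vertices.
It is essential that $O(q)$ always hides an \emph{absolute} constant.
In contrast, the constants in error probabilities and the threshold $n_0$ may depend on $t$ and $\Delta$.
We assume that $n$ is large whenever needed.

The plan is as follows.
Most edges of $M$ either lie on long chains of implications, or belong to a remainder without long chains.
On a long chain a solution is almost everywhere locally constant, so one bit describes $t$ consecutive edges of $M$.
The remainder can be eliminated at the price of many constraints of bounded size.
This description is wrong at a few unknown places, and we store the corrections in a small hash table.
The main difficulty is that the number of constraints is far larger than $n$.
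We resolve it by showing that constraints which are rarely relevant can share their vertices.

\subsection{The obstructions}
\label{sec_obstructions}

We call the edges of $M$ \emph{pairs}, and write $\bar v$ for the partner of a matched vertex $v$.
A \emph{chain} is a sequence $v_1,\dots,v_\ell$ of vertices, no two of which are equal or partners, such that for each $i\ge2$ the vertex $v_i$ is matched and $\bar v_i$ is adjacent to $v_{i-1}$.
Chains are the implication paths in the usual translation of this setting to 2-SAT (see~\cite{RRS}):
\begin{equation}
  \label{eq_chain}
  \text{a stable set that contains $v_{i-1}$ and meets the pair of $v_i$ contains $v_i$.}
\end{equation}
A chain \emph{lies in} a set $R\subseteq M$ if all its vertices are covered by $R$.

Let $R\subseteq M$ be arbitrary.
Let $O$ be the set of \emph{outer} vertices, which are those not covered by $R$, and let $U:=O\cup R$.
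Thus an element of $U$ is an outer vertex or a pair.
A set $X\subseteq U$ is \emph{realizable} if some stable set of $G$ contains $X\cap O$ and meets every pair in $X\cap R$.
The maximum size of a realizable set is $\alpha(G)$.
An \emph{obstruction} is an inclusion-wise minimal subset of $U$ that is not realizable.

\begin{example}
  Let $R$ consist of a single pair $ab$.
  The obstructions are the edges of $G[O]$, the sets $\{u,ab\}$ for common neighbors $u$ of $a$ and $b$, and the sets $\{u,v,ab\}$ for nonadjacent outer vertices $u,v$ such that $u$ is adjacent to $a$ but not to $b$, and $v$ is adjacent to $b$ but not to $a$.
\end{example}

The next proof follows the propagation argument of Even, Itai and Shamir~\cite{EIS}.

\begin{claim}
  \label{claim_obstructions}
  Every obstruction contains at most two outer vertices.
  Suppose moreover that all vertices covered by $R$ have degree at most $\Delta$, and that no chain with $L$ vertices lies in $R$.
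  Then every obstruction has at most $4L$ elements, and each pair in $R$ and each outer vertex of degree at most $\Delta$ belongs to at most
  \[
    D:=2^{(\Delta+1)^{8L+1}}
  \]
  obstructions.
\end{claim}

\begin{proof}
  Let $X$ be an obstruction.
  If $X\cap O\neq\varnothing$, let $S:=X\cap O$.
  Otherwise let $S:=\{u\}$ for any vertex $u$ in a pair of $X$.
  Consider the chains that start in $S$ and whose further vertices belong to pairs of $X$, and let $A$ be the set of all their vertices.

  Suppose that $A$ is stable.
  The pairs of $X$ that are disjoint from $A$ form a proper subset $X'$ of $X$.
  By minimality, some stable set $I'$ consists of one vertex from each pair of $X'$.
  No $v\in A$ is adjacent to a vertex $\bar w$ in a pair of $X'$, since otherwise a chain ending in $v$ could be extended by $w$, giving $w\in A$.
  Hence $A\cup I'$ is stable and realizes $X$, a contradiction.

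  Thus there are two such chains whose last vertices are adjacent.
  By~\eqref{eq_chain}, no stable set contains their first vertices and meets the pairs of their other vertices.
  If $X\cap O\ne\varnothing$, minimality shows that $X$ consists of these first vertices and these pairs.
  If $X\cap O=\varnothing$, we apply the argument to both $u$ and $\bar u$, and find that $X$ consists of the pairs on four chains, each starting in $u$ or $\bar u$.
  In both cases $X$ has at most two outer vertices.

  Under the additional hypotheses, each chain contributes at most $L-1$ pairs, so $|X|\le4L$.
  The description of $X$ also shows that either $X$ is an edge of $G[O]$, or the vertices in its pairs induce a connected subgraph in which each outer vertex of $X$ has a neighbor.
  Let $v$ be a vertex of degree at most $\Delta$ that belongs to $X$ or to a pair of $X$.
  Then every vertex involved in $X$ can be reached from $v$ by a path of length at most $8L+1$ on which all vertices but the last have degree at most $\Delta$.
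  At most $(\Delta+1)^{8L+1}$ vertices can be reached in this way, which gives the bound $D$.
\end{proof}

\subsection{The blocks}
\label{sec_blocks}

Let $t=L_1<L_2<\dots<L_{t+1}$ be multiples of $t$.
They depend only on $t$ and $\Delta$, and are specified in Section~\ref{sec_constants}.
We put $\eta:=1/(2L_{t+1})$, so that $g\le n/L_{t+1}$.

Let $M_0$ be the set of pairs in which both vertices have degree at most $\Delta$.
For $j=t,t-1,\dots,1$, greedily choose a maximal family $\cC_j$ of chains with exactly $L_j$ vertices that lie in $M_0$, subject to no pair being used twice in the whole process.
Since the $L_j$ are constants, this takes polynomial time.
For some $j\in\{1,\dots,t\}$, the pairs used by $\cC_j$ cover at most $n/t$ vertices.
Fix this $j$ and let
\[
  L:=L_j \qquad\text{and}\qquad L':=L_{j+1}.
\]
The chains in $\cC_{j+1},\dots,\cC_t$ are called \emph{long}.
There are at most $n/L'$ of them.

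Let $R$ be the set of pairs in $M_0$ that are not used by $\cC_j,\dots,\cC_t$, after discarding fewer than $t$ of them to make $|R|$ divisible by $t$.
By maximality of $\cC_j$, all of Claim~\ref{claim_obstructions} applies to $R$ and $L$.
From now on, $O$, $U$, $D$ and the obstructions refer to this choice.

We cut each long chain into pieces $v_1,\dots,v_t$ of $t$ consecutive vertices, and call the $t$ pairs of such a piece a \emph{chain block}.
We also partition $R$ into ordered sets of $t$ pairs, called \emph{rest blocks}.
There are at most $q$ blocks.
The \emph{elements} of a block are its $2t$ outer vertices in the case of a chain block, and its $t$ pairs in the case of a rest block.
Let $W$ be the set of vertices that are not covered by the pairs of any block.
Counting unmatched vertices, pairs outside $M_0$, pairs used by $\cC_j$ and discarded pairs, we get
\[
  |W|\le g+2\gamma n+n/t+2t\le5q .
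\]

Given a stable set $I$, a block is \emph{regular} if $I$ meets all its pairs and, in the case of a chain block, $I$ contains all of $v_1,\dots,v_t$ or all of $\bar v_1,\dots,\bar v_t$.

\begin{claim}
  \label{claim_regular}
  For every stable set $I$ with $|I|\ge n-k$, at most $3n/L'$ blocks are irregular.
\end{claim}

\begin{proof}
  By Proposition~\ref{prop_matching}, at most $g$ blocks contain a pair that is disjoint from $I$.
  Traverse a long chain.
  By~\eqref{eq_chain}, it can pass from a vertex in $I$ to a vertex outside $I$ only when entering a pair disjoint from $I$.
  Hence every other irregular block contains a step from a vertex outside $I$ to a vertex in $I$.
  The two kinds of steps alternate along each chain, so the long chains have at most $g+n/L'$ steps of the second kind in total.
  The number of irregular blocks is therefore at most $2g+n/L'\le3n/L'$.
\end{proof}

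\subsection{Guarded clauses}

It is convenient to construct a formula in conjunctive normal form instead of a graph.
The \emph{cost} of a formula is the number of its variables plus the total length of all clauses that do not have exactly two literals.
Clauses with two literals are free, because they become edges.

\begin{lemma}
  \label{lem_graph}
  From a formula of cost $c$ one can construct in polynomial time an instance $(G',k')$ with $k'\le|V(G')|\le2c$ that is a yes-instance if and only if the formula is satisfiable.
\end{lemma}

We also need a variant of cuckoo hashing~\cite{PR} in which one choice places several keys at once.
We write $[m]:=\{1,\dots,m\}$.

\begin{lemma}
  \label{lem_hash}
  For every $b$ there is a $\theta>0$ with the following property.
  Consider a set $K$ of at most $bm$ \emph{keys} and a set of \emph{items}.
  Each item has four pairwise disjoint subsets of $K$, called its \emph{options}, which together contain at most $b$ keys.
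  Each key occurs in the options of at most $b$ items.
  Then, with probability $1-O(1/m)$, a uniformly random map $h\colon K\to[m]$ is \emph{good}: for every set of at most $\theta m$ items, one option of each can be chosen such that $h$ is injective on the union of the chosen options.
\end{lemma}

Both lemmas are proved in Appendix~\ref{appendix}.
A \emph{guarded clause} is a clause with one distinguished literal, its \emph{guard}.
An assignment \emph{exposes} the clause if it makes the guard false.
The next lemma is our main tool.
The constant $40$ in it does not depend on the number of clauses or on their length.

\begin{lemma}
  \label{lem_guarded}
  For all $w$ and $b$ there is a $\theta>0$ with the following property.
  Let $r\ge w$, and let $\Gamma$ be a family of at most $br$ guarded clauses of length at most $w$ on at most $r$ variables.
  In randomized polynomial time one can construct a formula $\Psi$ of cost at most $40r$, on these and additional variables, such that:
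  \begin{enumerate}[label=(\roman*)]
    \item Every assignment that satisfies $\Psi$ satisfies $\Gamma$.
    \item With probability $1-O(1/r)$, every assignment that satisfies $\Gamma$ and exposes at most $\theta r$ of its clauses extends to an assignment that satisfies $\Psi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For each literal $\ell$, split the clauses containing $\ell$ into \emph{bundles} of size $wb$ and at most one smaller bundle.
  We regard bundles of different literals as different, and write $\ell_\beta$ for the literal of a bundle $\beta$.
  There are at most $2r+wbr/(wb)=3r$ bundles.
  A clause $c$ lies in one bundle for each of its literals.
  List these as $\beta_1(c),\dots,\beta_w(c)$, with repetitions if $c$ has fewer than $w$ literals.

  A \emph{key} is a pair $(c,\varphi)$, where $c\in\Gamma$ and $\varphi$ assigns a color from $[4]$ to each bundle containing $c$.
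  Let $m:=\lceil r/w\rceil$, and let $h$ map the keys to $[m]$ uniformly at random.
  We introduce variables $a_\beta,z_{\beta,1},\dots,z_{\beta,4}$ for each bundle $\beta$, and $u_{s,1},\dots,u_{s,w}$ for each $s\in[m]$.
  The formula $\Psi$ has the clauses
  \begin{align}
    &\operatorname{guard}(c)\vee a_\beta && \text{for all bundles $\beta$ and $c\in\beta$,} \label{eq_g1}\\
    &\neg a_\beta\vee\ell_\beta\vee z_{\beta,1}\vee\dots\vee z_{\beta,4} && \text{for all bundles $\beta$,} \label{eq_g2}\\
    &u_{s,1}\vee\dots\vee u_{s,w} && \text{for all $s\in[m]$,} \label{eq_g3}\\
    &\neg u_{h(c,\varphi),i}\vee\neg z_{\beta,\varphi(\beta)} && \text{for all keys $(c,\varphi)$ and $i\in[w]$, where $\beta=\beta_i(c)$.} \label{eq_g4}
  \end{align}
  Since~\eqref{eq_g1} and~\eqref{eq_g4} are free, the cost is at most $r+11\cdot3r+2wm\le40r$.

  To see (i), suppose that an assignment satisfies $\Psi$ but violates $c\in\Gamma$.
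  Then all literals of $c$, including the guard, are false.
  By~\eqref{eq_g1} and~\eqref{eq_g2}, each bundle $\beta$ containing $c$ has a color $\varphi(\beta)$ for which $z_{\beta,\varphi(\beta)}$ is true.
  By~\eqref{eq_g4}, all variables $u_{h(c,\varphi),i}$ are false, contradicting~\eqref{eq_g3}.

  For (ii), take the bundles as items, and let the $j$-th option of $\beta$ consist of the keys $(c,\varphi)$ with $c\in\beta$ and $\varphi(\beta)=j$.
  Lemma~\ref{lem_hash} applies with the constant $4^wwb$ and gives some $\theta'>0$.
  Put $\theta:=\theta'/w^2$ and assume that $h$ is good.

  Consider an assignment that satisfies $\Gamma$ and exposes at most $\theta r$ clauses.
  Make $a_\beta$ true if and only if $\beta$ contains an exposed clause, which satisfies~\eqref{eq_g1}.
  Call $\beta$ \emph{active} if $a_\beta$ is true and $\ell_\beta$ is false.
  At most $w\theta r\le\theta'm$ bundles are active.
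  Hence we can choose an option $j(\beta)$ for each active bundle such that $h$ is injective on the keys in the chosen options, which we call \emph{used}.
  Make $z_{\beta,j(\beta)}$ true for each active $\beta$, and all other $z$-variables false.
  This satisfies~\eqref{eq_g2}.

  For each $s\in[m]$ we make exactly one variable $u_{s,i}$ true.
  If no used key is mapped to $s$, then $i$ is arbitrary.
  Otherwise there is exactly one such key $(c,\varphi)$, and we choose $i$ such that the literal of $\beta_i(c)$ is true, which is possible since $c$ is satisfied.
  Suppose that~\eqref{eq_g4} is violated for a key $(c,\varphi)$ and an index $i$.
  Then $\beta_i(c)$ is active and $(c,\varphi)$ is used.
  By the choice of $i$, the literal of $\beta_i(c)$ is true, so $\beta_i(c)$ is not active, a contradiction.
\end{proof}

\subsection{The formula}

Let $m:=\lceil q/t\rceil$, and call the elements of $[m]$ \emph{slots}.
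Choose a slot $h(B,j)$ for each block $B$ and each $j\in[4]$, uniformly and independently.
We describe a subset of $U$ by the following variables:
\begin{itemize}
  \item a variable $x_v$ for each $v\in W$, and a variable $y_B$ for each chain block $B$;
  \item four \emph{pointers} $p_{B,1},\dots,p_{B,4}$ for each block $B$;
  \item two variables $e_{s,i}$ and $f_{s,i}$ for each slot $s$ and each $i\in[t]$.
\end{itemize}
These are $O(q)$ variables, as $tm\le2q$.

An assignment determines a set $X\subseteq U$ as follows.
A vertex $v\in W$ is in $X$ if and only if $x_v$ is true.
Consider a block $B$.
If all its pointers are false, we say that $B$ is in its \emph{default state}.
In this case $X$ contains all pairs of $B$ if $B$ is a rest block.
If $B$ is a chain block, then $X$ contains $v_1,\dots,v_t$ if $y_B$ is true, and $\bar v_1,\dots,\bar v_t$ otherwise.
If some pointer of $B$ is true, let $p_{B,j}$ be the first one, and let $B$ \emph{read} the slot $s=h(B,j)$.
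If $e_{s,i}$ is true, the $i$-th pair of $B$ contributes nothing to $X$.
Otherwise it contributes itself in the case of a rest block, and in the case of a chain block it contributes $v_i$ if $f_{s,i}$ is true and $\bar v_i$ if not.
Note that whether a given element belongs to $X$ depends on at most $13$ variables.

The \emph{default literal} of an outer vertex is $x_v$ for $v\in W$, and it is $y_B$ for $v_i$ and $\neg y_B$ for $\bar v_i$ in a chain block $B$.
Let $\cE$ be the set of obstructions that are not contained in $W$.
Each of them contains an element of a block, so $|\cE|\le Dn$ by Claim~\ref{claim_obstructions}.
We can list $\cE$ in polynomial time by testing all sets of at most $4L$ elements.

Each $E\in\cE$ has at most two outer vertices.
Let $\lambda_1(E)$ and $\lambda_2(E)$ be their default literals, where a new variable $\top$ stands in for missing ones.
For each literal $\lambda$, split the obstructions with $\lambda_1(E)=\lambda$ into \emph{groups} of size $tD$ and at most one smaller group.
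There are $O(q)$ default literals and at most $Dn/(tD)\le q$ full groups, and hence $O(q)$ groups.
For each group $F$ we introduce two variables $a_F$ and $a'_F$.
The \emph{flags} of an obstruction $E\in F$ are $a_F$ and the pointers of all blocks that have an element in $E$.

Let $\Phi$ be the formula consisting of the following parts.
\begin{enumerate}[label=(\Alph*)]
  \item \label{it_A} The clause $\top$, and the clauses $\neg x_u\vee\neg x_v$ for all edges $uv$ of $G[W]$.
  \item \label{it_B} The clauses $\neg p_{B,j}\vee\neg p_{B',j'}$ whenever $B\ne B'$ and $h(B,j)=h(B',j')$.
  \item \label{it_C} For each group $F$ with common literal $\lambda$, the clause $\neg\lambda\vee a_F\vee a'_F$, and the clauses $\neg a'_F\vee\neg\lambda_2(E)$ for all $E\in F$.
  \item \label{it_D} Clauses expressing
  \[
    \sum_{v\in W}x_v+\frac{n-|W|}{2}-\sum_{s,i}e_{s,i}\ \ge\ n-k .
  \]
\end{enumerate}
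The inequality in~\ref{it_D} is a threshold function of $O(q)$ literals.
Threshold functions have explicit Boolean circuits of linear size (see~\cite{Wegener}), and we encode such a circuit with one new variable and a bounded number of short clauses per gate.
Thus $\Phi$ has cost $O(q)$.

Finally, we define a family $\Gamma$ of guarded clauses.
For $E\in\cE$, let $Z_E$ consist of the flags of $E$ and the variables on which $E\cap X$ depends.
Then $|Z_E|\le w:=52L+1$.
For every assignment to $Z_E$ under which $E\subseteq X$ and some flag of $E$ is true, $\Gamma$ contains the clause on $Z_E$ that excludes exactly this assignment.
Its guard is the negation of one of the true flags.
We have $|\Gamma|\le2^wDn$.

\begin{claim}
  \label{claim_sound}
  If $\Phi$ and $\Gamma$ have a common satisfying assignment, then $(G,k)$ is a yes-instance.
\end{claim}

\begin{proof}
  Let $X$ be the set determined by the assignment.
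  By~\ref{it_B}, no slot is read by two blocks.
  The blocks contain $(n-|W|)/2$ pairs, so $|X|\ge n-k$ by~\ref{it_D}.
  It remains to show that $X$ is realizable, that is, contains no obstruction.

  Obstructions contained in $W$ are edges of $G[W]$, and are excluded by~\ref{it_A}.
  Suppose that $E\subseteq X$ for some $E\in\cE$, and let $F$ be its group.
  Since $\Gamma$ is satisfied, all flags of $E$ are false.
  Hence all blocks with an element in $E$ are in their default state, and so $\lambda_1(E)$ and $\lambda_2(E)$ are true.
  By~\ref{it_C}, $a'_F$ is false and the flag $a_F$ is true, a contradiction.
\end{proof}

For the converse, apply Lemma~\ref{lem_hash} with the blocks as items and the singletons $\{(B,j)\}$ as options.
There are at most $4q\le4tm$ keys, so we obtain a constant $\theta_1>0$ that depends only on $t$, and $h$ is good with probability $1-O(1/n)$.

\begin{claim}
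  \label{claim_complete}
  Suppose that $(G,k)$ is a yes-instance, that $h$ is good, and that $L'\ge3t^2/\theta_1$.
  Then $\Phi$ and $\Gamma$ have a common satisfying assignment that exposes at most $6\cdot2^wt^2D^2n/L'$ clauses of $\Gamma$.
\end{claim}

\begin{proof}
  Let $I$ be a stable set with $|I|\ge n-k$, and let $X_I$ consist of $I\cap O$ and the pairs of $R$ that meet $I$.
  This set is realizable and has size $|I|$.
  Make $\top$ true, make $x_v$ true if and only if $v\in I$, and make $y_B$ true if and only if the vertex $v_1$ of $B$ is in $I$.

  Regular blocks are left in their default state.
  By Claim~\ref{claim_regular}, at most $3n/L'\le\theta_1m$ blocks are irregular.
  As $h$ is good, we can make one pointer of each irregular block true such that these blocks read different slots.
  We set the variables of these slots according to $X_I$, and make the variables of all other slots false.
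  Then $X=X_I$, so~\ref{it_A}, \ref{it_B}, \ref{it_D} and $\Gamma$ are satisfied.

  For a group $F$ with common literal $\lambda$, make $a_F$ true if and only if $\lambda_1(E)$ and $\lambda_2(E)$ are both true for some $E\in F$.
  Make $a'_F$ true if and only if $\lambda$ is true and $a_F$ is false.
  This satisfies~\ref{it_C}.

  Call $E\in\cE$ \emph{affected} if it contains an element of an irregular block.
  By Claim~\ref{claim_obstructions}, at most $2tD\cdot3n/L'$ obstructions are affected.
  If $\lambda_1(E)$ and $\lambda_2(E)$ are both true, then $E$ is affected, since otherwise $E\subseteq X_I$.
  Therefore every obstruction with a true flag lies in a group that contains an affected obstruction.
  There are at most $6t^2D^2n/L'$ such obstructions.
  Only their clauses can be exposed, and each of them has at most $2^w$ clauses.
\end{proof}

\subsection{The constants}
\label{sec_constants}

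Let $c_1$ be an absolute integer constant such that $\Gamma$ has at most $r:=c_1q$ variables.
Since $|\Gamma|\le(2^wDt)\,r$, Lemma~\ref{lem_guarded} turns $\Gamma$ into a formula $\Psi$ of cost $O(q)$, and provides a constant $\theta_2>0$.
The numbers $D$, $w$, $\theta_1$ and $\theta_2$ depend only on $t$, $\Delta$ and $L$, and not on $L'$.
We can therefore define the sequence of Section~\ref{sec_blocks} recursively.
Given $L_j$, evaluate these numbers for $L=L_j$, and let $L_{j+1}>L_j$ be a multiple of $t$ with
\begin{equation}
  \label{eq_growth}
  L_{j+1}\ \ge\ \max\bigl\{\,3t^2/\theta_1,\ 6\cdot2^wt^3D^2/\theta_2\,\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_compress}]
  The formula $\Phi\wedge\Psi$ has cost at most $c_0q$ for an absolute constant $c_0$.
  We choose $t:=\lceil4c_0/\delta\rceil$, so that $\gamma=1/t$ depends only on $\delta$.
  We output the instance that Lemma~\ref{lem_graph} constructs from $\Phi\wedge\Psi$.
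  It has at most $2c_0q\le4c_0n/t\le\delta n$ vertices.

  If $\Phi\wedge\Psi$ is satisfiable, then $(G,k)$ is a yes-instance by Lemma~\ref{lem_guarded}(i) and Claim~\ref{claim_sound}, whatever the random choices were.

  Conversely, let $(G,k)$ be a yes-instance.
  With probability $1-O(1/n)$, the map $h$ is good and the event in Lemma~\ref{lem_guarded}(ii) occurs.
  By~\eqref{eq_growth}, Claim~\ref{claim_complete} applies, and its assignment exposes at most $\theta_2n/t\le\theta_2r$ clauses.
  The additional variables of $\Psi$ do not occur in $\Phi$, so this assignment extends to one that satisfies $\Phi\wedge\Psi$.
\end{proof}

\section{Arbitrary graphs}
\label{sec_general}

The first part of Claim~\ref{claim_obstructions} holds in every graph.
It allows us to eliminate any pairs that a solution is known to meet, at no cost in vertices.
For a single pair, this operation is essentially the edge projection of Mannino and Sassano~\cite{MS}.
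We apply it to random pairs.

\begin{proof}[Proof of Theorem~\ref{thm_general}]
  Compute $(G_0,k_0)$ by Proposition~\ref{prop_nt} and let $n:=|V(G_0)|$.
  If $n\le2k-2s$, we are done.
  Otherwise $g:=2k_0-n<2s$, and the matching $M$ of Proposition~\ref{prop_matching} satisfies
  \[
    |M|\ge(n-g)/2=n-k_0>k-2s\ge7k/9\ge s .
  \]
  Choose a set $R$ of $s$ pairs uniformly at random, and use the terminology of Section~\ref{sec_obstructions} for $G_0$ and $R$.
  Deciding whether a set is realizable is a 2-SAT problem.
  If $R$ is not realizable, we output a no-instance.
  Otherwise let $G'$ be the graph whose vertices are the $v\in O$ for which $R\cup\{v\}$ is realizable, and whose edges are the $uv$ for which $R\cup\{u,v\}$ is not.

  Since every obstruction has at most two outer vertices, a set $S\subseteq O$ is a stable set of $G'$ if and only if $R\cup S$ is realizable.
  We ask whether $\alpha(G')\ge n-k_0-s$, that is, we put $k':=|V(G')|-(n-k_0-s)$, and output a no-instance if $k'<0$.
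  We have $|V(G')|\le n-2s\le2k-2s$ and $k'\le k_0-s$.

  As $\alpha(G')+s\le\alpha(G_0)$, no-instances are mapped to no-instances.
  Now let $I$ be a stable set of $G_0$ with $|I|\ge n-k_0$.
  If $I$ meets all pairs of $R$, then $I\cap O$ is a stable set of $G'$ of size $|I|-s$, and the output is a yes-instance.
  By Proposition~\ref{prop_matching}, this fails with probability at most $sg/|M|\le18s^2/(7k)\le3s^2/k$.
\end{proof}

\section{Necessity of going beyond persistency}
\label{sec_fixing}

The theorem of~\cite{RSWW} excludes stronger persistent LP formulations by a polyhedral argument.
A standard padding and self-reduction argument gives a complexity-theoretic counterpart for all fixing rules.
It applies to graphs that are covered by Theorem~\ref{thm_main}.

\begin{proposition}
  Let $\beta>0$.
  Suppose that a fixing rule leaves at most $2\tau(G)-\tau(G)^\beta$ vertices unfixed in every graph $G$ of maximum degree at most three for which $\tau(G)$ is sufficiently large.
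  Then $\mathsf P=\mathsf{NP}$.
\end{proposition}

\begin{proof}
  Computing $\alpha(H)$ is $\mathsf{NP}$-hard for graphs $H$ of maximum degree at most three~\cite{GJS}.
  Given such a graph with $n$ vertices and an edge $uv$, we show how to find a vertex together with its value in some maximum stable set.
  This reduces the problem to a proper induced subgraph of $H$, and repeating the step computes $\alpha(H)$.

  Let $G$ arise from $H$ by replacing $uv$ with a path $u,p_1,\dots,p_{2r},v$, where $r$ is sufficiently large, polynomial in $n$, and satisfies $r^\beta>n$.
  Then $\alpha(G)=\alpha(H)+r$ and $\tau(G)=\tau(H)+r$.
  Hence $|V(G)|\ge2\tau(G)-n>2\tau(G)-\tau(G)^\beta$, and the rule fixes some vertex $z$.
  Let $S$ be a maximum stable set of $G$ that agrees with the rule.
  There are two possibilities.
  \begin{itemize}
    \item $S$ contains exactly one of $p_{2j-1},p_{2j}$ for every $j$.
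    Then $p_{2j-1}\in S$ implies $u\notin S$, and $p_{2j}\in S$ implies $v\notin S$.
    In particular, $S\cap V(H)$ is a maximum stable set of $H$.
    \item $S$ contains fewer than $r$ of the new vertices.
    Then $|S\cap V(H)|>\alpha(H)$, so $u,v\in S$, and deleting either of them from $S\cap V(H)$ gives a maximum stable set of $H$.
  \end{itemize}
  If $z\in V(H)$, then in both cases some maximum stable set of $H$ agrees with the rule on $z$.
  If the rule asserts $p_{2j-1}\in S$ or $p_{2j}\notin S$, then in both cases some maximum stable set of $H$ avoids $u$.
  If it asserts $p_{2j}\in S$ or $p_{2j-1}\notin S$, then one avoids $v$.
\end{proof}

\section{Concluding remarks}
\label{sec_conclusion}

On sparse graphs, the factor $2$ of Nemhauser and Trotter is optimal for fixing variables, but it is not optimal for preprocessing.
Our result is qualitative.
The recursion~\eqref{eq_growth} makes $\eps$ extremely small, and the kernel is not meant for practical use.

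The main open problem is whether $\eps$ can be chosen independently of $d$, and ultimately for all graphs.
We do not resolve it.
Our proof uses the degree bound to ensure that an irregular block affects only a bounded number of obstructions.
A first case to understand is that of a matching whose vertices have arbitrary neighborhoods in a small set $W$ and no further neighbors.
It would already be interesting to make $1/\eps$ polynomial in $d$, or to save more than $O(\sqrt k)$ vertices in arbitrary graphs.

Randomness enters Theorem~\ref{thm_main} only through Lemma~\ref{lem_hash}.
An explicit construction of good maps, with any absolute constant in place of the four options, would therefore give a deterministic kernel.

\begin{thebibliography}{99}

\bibitem{CKJ}
J.~Chen, I.~A. Kanj, and W.~Jia.
Vertex cover: further observations and further improvements.
\emph{Journal of Algorithms}, 41:280--301, 2001.

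\bibitem{CC}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
Crown reductions for the minimum weighted vertex cover problem.
\emph{Discrete Applied Mathematics}, 156:292--312, 2008.

\bibitem{EIS}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM Journal on Computing}, 5:691--703, 1976.

\bibitem{Survey}
M.~R. Fellows, L.~Jaffke, A.~I. Kir\'aly, F.~A. Rosamond, and M.~Weller.
What is known about vertex cover kernelization?
arXiv:1811.09429, 2018.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1:237--267, 1976.

\bibitem{GP}
S.~Garg and G.~Philip.
Raising the bar for vertex cover: fixed-parameter tractability above a higher guarantee.
In \emph{Proceedings of SODA}, 2016.

\bibitem{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\eps$.
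\emph{Journal of Computer and System Sciences}, 74:335--349, 2008.

\bibitem{KK}
T.~Koana and S.~Kumabe.
A deterministic polynomial kernel for odd cycle transversal.
arXiv:2609.29141, 2026.

\bibitem{KW}
S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: new tools for kernelization.
\emph{Journal of the ACM}, 67, 2020. arXiv:1111.2195.

\bibitem{Lampis}
M.~Lampis.
A kernel of order $2k-c\log k$ for vertex cover.
\emph{Information Processing Letters}, 111:1089--1091, 2011.

\bibitem{MS}
C.~Mannino and A.~Sassano.
Edge projection and the maximum cardinality stable set problem.
In \emph{Cliques, Coloring, and Satisfiability}, DIMACS Series 26. AMS, 1996.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter.
Vertex packings: structural properties and algorithms.
\emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{OpenAI}
OpenAI.
The factor-two hardness threshold for vertex cover.
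Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{PR}
R.~Pagh and F.~F. Rodler.
Cuckoo hashing.
\emph{Journal of Algorithms}, 51:122--144, 2004.

\bibitem{RRS}
V.~Raman, M.~S. Ramanujan, and S.~Saurabh.
Paths, flowers and vertex cover.
In \emph{Proceedings of ESA}, 2011.

\bibitem{RSWW}
E.~Rodr\'iguez-Heck, K.~Stickler, M.~Walter, and S.~Weltge.
Persistency of linear programming relaxations for the stable set problem.
arXiv:1911.01478, 2019.

\bibitem{SX}
Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-hitting set.
arXiv:2609.06512, 2026.

\bibitem{SY}
A.~Soleimanfallah and A.~Yeo.
A kernel of order $2k-c$ for vertex cover.
\emph{Discrete Mathematics}, 311:892--895, 2011.

\bibitem{Wegener}
I.~Wegener.
\emph{The Complexity of Boolean Functions}.
Wiley-Teubner, 1987.

\end{thebibliography}

\appendix

\section{Deferred proofs}
\label{appendix}

\begin{proof}[Proof of Lemma~\ref{lem_graph}]
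  This is the standard reduction.
  For each variable, create two adjacent vertices that represent its two literals.
  For each clause $\ell\vee\ell'$ with two literals, join $\neg\ell$ and $\neg\ell'$.
  For each other clause, create a clique with one new vertex for every literal $\ell$ of the clause, and join this vertex to $\neg\ell$.
  The resulting graph $G'$ has at most $2c$ vertices.

  The edges created for the variables and the cliques created for the clauses partition $V(G')$ into some number $a$ of cliques.
  A stable set of size $a$ meets each of them.
  It thus selects a truth assignment that satisfies all clauses with two literals, together with a true literal in every other clause.
  Conversely, every satisfying assignment gives such a stable set.
  We put $k':=|V(G')|-a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_hash}]
  Let $H$ be the graph on $K$ in which two keys are adjacent if they occur in options of a common item.
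  Its maximum degree is at most $b^2$.
  Two distinct keys \emph{collide} if they have the same image under $h$.
  Call a nonempty set $C\subseteq K$ \emph{bad} if every component of $H[C]$ has at least four keys, and every key of $C$ collides with another key of $C$.

  We first estimate the expected number of bad sets of size $s$, where $4\le s\le m$.
  A set $C$ of size $s$ whose components all have at least four keys can be recovered from two pieces of data.
  The first is a set of at most $s/4$ keys, one from each component.
  The second records, for each of the $s$ keys in the order of a breadth-first search from these keys, which of its neighbors lie in $C$.
  Hence there are at most $(4ebm/s)^{s/4}\,2^{b^2s}$ such sets.

  If $C$ is bad, then in any fixed order of $C$, at least $s/2$ keys collide with an earlier one.
  This has probability at most $2^s(s/m)^{s/2}$.
  The expected number of bad sets of size $s$ is therefore at most
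  \[
    (\kappa s/m)^{s/4}, \qquad\text{where } \kappa:=4eb\cdot2^{4b^2+4}.
  \]
  Put $\theta:=1/(16\kappa b)$.
  For $4\le s\le b\theta m$ we have $\kappa s/m\le1/16$, so the bound is at most $(\kappa s/m)\,2^{4-s}$.
  Summing over $s$, we see that with probability $1-O(1/m)$ there is no bad set of size at most $b\theta m$.
  We show that $h$ is good in this case.

  Let $A$ be a nonempty set of at most $\theta m$ items, and let $K_A$ be the union of all their options, so that $|K_A|\le b\theta m$.
  Let $C$ be the set of keys in $K_A$ that collide with another key in $K_A$.
  Suppose that every option of every item of $A$ meets $C$.
  Each key of $C$ belongs to an item of $A$, whose four disjoint options contain four keys of $C$.
  These lie in the same component of $H[C]$ as the given key.
  Thus $C$ is bad, a contradiction.

  Hence some item of $A$ has an option that is disjoint from $C$.
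  We choose this option, and choose options for the remaining items by induction on $|A|$.
  The keys in the first option collide with no key of $K_A$, so $h$ is injective on the union of all chosen options.
\end{proof}

\end{document}
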